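\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^{3\times 3}}
\newcommand{\Ah}{\mathcal{A}_h}
\newcommand{\Az}{\hat{\mathcal{A}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Minimizers of prestrained rods: a short proof]
{On the approximation of minimizers of prestrained elastic rods: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cicalese, Ruf and Solombrino obtained a Kirchhoff model as the $\Gamma$-limit of weakly
prestrained three-dimensional rods, and proved that its critical points with coercive
second variation are limits of three-dimensional local minimizers. We give a short proof
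of this theorem, including the $\Gamma$-convergence, under the same hypotheses and for all
their boundary conditions. The main point is that the deformation minus its
cross-sectional mean, divided by the thickness, is bounded in $W^{1,2}$. This one bound
gives the compactness of the rotations, the regularity and the boundary values of their
limit, and the bending--torsion strain. Apart from textbook facts, only the geometric
rigidity estimate is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bending--torsion theory of rods was derived from nonlinear elasticity by Mora and
M\"uller \cite{MM1}, using the rigidity estimate of Friesecke, James and M\"uller
\cite{FJM}. A prestrain of the order of the thickness was later included by Cicalese, Ruf
and Solombrino \cite{CRS}, by Kohn and O'Brien \cite{KO} and, together with
homogenization, by Bauer, Neukamm and Sch\"affner \cite{BNS}. The paper \cite{CRS} also
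relates the stable states of the rod to those of the three-dimensional body. Our purpose
is to simplify the proof of that result.

In \cite{CRS} a rod of thickness $h$ is rescaled to a fixed cylinder
$\Omega=(0,L)\times S$ and carries an energy $E_h$, which accounts for a measurable
prestrain and a terminal load. The functionals $E_h/h^2$ $\Gamma$-converge to an energy
$E_0$ defined on frames $R\colon(0,L)\to SO(3)$. The main theorem,
\cite[Theorem~4.7]{CRS}, concerns a critical point $R$ of $E_0$ with coercive second
variation. It states that $R$ is a strict local minimizer in $L^2$ and that, if the $E_h$
are weakly lower semicontinuous, $R$ is the limit of the scaled gradients of local
minimizers of $E_h$. This is Theorem~\ref{main} below. On the way we prove in full the
$\Gamma$-convergence (Theorem~\ref{gamma}) and the approximation of arbitrary strict local
minimizers (Theorem~\ref{approx}). The applications to isotropic bi-strips in \cite{CRS}
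are not revisited.

The principal simplification concerns compactness. Rigidity approximates the scaled
gradient of a deformation $v_h$ by piecewise constant rotations. The established way to
continue is to compare the rotations of neighbouring cells, and then to estimate
difference quotients, or to mollify and project onto $SO(3)$, or to interpolate
\cite{MM1,MM3,BG}. The limit strain and the boundary values are found by further
arguments. Thus \cite{CRS} takes smooth rotations and a boundary estimate from
\cite[Proposition~4.1]{MM3}, takes the first column of the strain from \cite{MM1}, and
treats the end $x_1=L$ by reflection. We never compare or regularize these rotations.
Instead we observe that
\[
z_h=\frac1h\Big(v_h-\int_S v_h\dd x_2\dd x_3\Big)
\]
is bounded in $W^{1,2}(\Omega)$, because a rotation depending only on $x_1$, however rough,
cancels from $\partial_1z_h$. Rellich's theorem then makes the rotations converge to a
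$W^{1,2}$ frame. The weak limit of $\partial_1z_h$ is the bending--torsion strain, and the
boundary conditions are conditions on the traces of $z_h$, which pass to the limit
(Proposition~\ref{compact}).

Two other parts of the original argument are removed. First, we do not solve the
cross-sectional problem that defines the limit density. Its value is a squared distance
from a subspace of a Hilbert space, and this is all we need. Korn's inequality, the
Euler--Lagrange system on $S$ and the measurable selection of minimizers
\cite[Proposition~3.4 and Lemma~A.1]{CRS} are then unnecessary. Second, we do not extend
$E_0$ to matrix fields off $SO(3)$ and prove that the extension is of class $C^2$
\cite[Lemmas~4.5 and~A.3]{CRS}. We write a competitor as $e^BR$, and the expansion that
computes the two variations also bounds the remainder.

Several ingredients are borrowed. The splitting of a deformation into mean, rotation and
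warping is used in \cite{BG}, and first moments over $S$ measure the twist in the
low-energy theory of \cite{MM2}. Orthogonal projections describe the limit density in
\cite{BNS}. The truncation in the lower bound comes from \cite{FJM}, and the recovery
ansatz is essentially that of \cite{MM1,CRS}. Exponential variations are classical in rod
mechanics \cite{SV}, and a chart by Cardan angles near the straight rod appears in
\cite{CRS2}. Proposition~\ref{weakstrong} is an observation of \cite{CRS}, and
Theorem~\ref{approx} is proved, as it is there, by the argument of Kohn and Sternberg
\cite{KS}. All these steps are carried out below. The only result on elasticity that we
quote is Theorem~\ref{rigidity}, on which \cite{CRS} relies as well.

\section{Notation and preliminaries}

We write $\M_{sym}$ and $\M_{skew}$ for the symmetric and the skew-symmetric matrices, and
$(a|b|c)$ for the matrix with columns $a,b,c$. The axial vector of $A\in\M_{skew}$ is
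defined by $Ay=\omega_A\times y$. For $A,B\in\M_{skew}$ and $M\in SO(3)$ one has
\begin{equation}\label{axial}
\omega_{M^TAM}=M^T\omega_A,\qquad \omega_{BA-AB}=B\omega_A .
\end{equation}
A prime denotes the derivative in $x_1$. The thickness $h$ runs through an arbitrary
sequence tending to $0$ and is always taken small. Constants $C$ do not depend on $h$.

\subsection{The three-dimensional model}
The hypotheses are those of \cite{CRS}. Let $S\subset\R^2$ be a bounded connected open set
with Lipschitz boundary and area $1$, and let $\Omega=(0,L)\times S$. We put
\[
\bar x=x_2e_2+x_3e_3,\qquad [v](x_1)=\int_Sv(x)\dd x_2\dd x_3,\qquad
\nabla_hv=\big(\partial_1v\,\big|\,\tfrac1h\partial_2v\,\big|\,\tfrac1h\partial_3v\big),
\]
and assume $[x_2]=[x_3]=[x_2x_3]=0$. Functions of $x_1$ are also regarded as functions on
$\Omega$. The rescaled energy of $v\in W^{1,2}(\Omega,\R^3)$ is
\[
E_h(v)=\int_\Omega W(\nabla_hv\,A_h)\dd x-\int_\Gamma\langle f_h,v\rangle\dd\mathcal H^2 ,
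\]
where $\Gamma\subset\{0,L\}\times S$. The measurable prestrain $A_h\colon\Omega\to\M$ and
the load $f_h$ satisfy
\begin{equation}\label{data}
\|A_h-I\|_\infty\le Ch,\qquad \frac{A_h-I}{h}\to\overline A\ \text{ a.e.},\qquad
\frac{f_h}{h^2}\rightharpoonup f\ \text{ in }L^2(\Gamma).
\end{equation}
The Borel function $W\colon\M\to[0,+\infty]$ is $C^2$ near $SO(3)$ and, for some $c>0$ and
all $F\in\M$, $M\in SO(3)$,
\[
W(MF)=W(F),\qquad W(F)\ge c\dist^2(F,SO(3)),\qquad W(I)=0 .
\]
With $Q_3(F)=D^2W(I)[F,F]$, Taylor's formula reads
\begin{equation}\label{taylor}
W(I+F)=\tfrac12Q_3(F)+o(|F|^2)\qquad\text{as }F\to0 .
\end{equation}
The form $Q_3$ is nonnegative and vanishes on $\M_{skew}$, the tangent space of $SO(3)$ at
$I$. Hence $Q_3(F)=Q_3(\sym F)$. The lower bound on $W$ makes $Q_3$ positive definite on
$\M_{sym}$.

We treat all boundary conditions together. Let $\Sigma=\{0\}$ or $\Sigma=\{0,L\}$ be the set
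of constrained ends. For $s\in\Sigma$ let $K_s$ be either all of $SO(3)$, or a single
rotation (a \emph{clamped} end), or $\{M\in SO(3):Me_1=e_1\}$ (a \emph{weakly clamped} end).
The admissible deformations are
\[
\Ah=\big\{v\in W^{1,2}(\Omega,\R^3):\ [v](0)=0,\ \
v(s,\cdot)-[v](s)\in\{hM\bar x:M\in K_s\}\text{ for }s\in\Sigma\big\}.
\]
Since $[v](0)=0$, the trace and Poincar\'e inequalities give
\begin{equation}\label{poincare}
\|v\|_{L^2(\Gamma)}+\|v\|_{W^{1,2}}\le C\|\nabla v\|_{L^2}\le C\|\nabla_hv\|_{L^2}
\qquad\text{for }v\in\Ah .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{rigidity}
Let $U\subset\R^3$ be a bounded Lipschitz domain. There is a constant $C_U$ such that for
every $u\in W^{1,2}(U,\R^3)$ some $M\in SO(3)$ satisfies
\[
\|\nabla u-M\|_{L^2(U)}\le C_U\|\dist(\nabla u,SO(3))\|_{L^2(U)} .
\]
The same constant serves for all translates and dilates of $U$.
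\end{theorem}

\subsection{The one-dimensional model}
The admissible frames are
\[
\Az=\{R\in W^{1,2}((0,L),SO(3)):\ R(s)\in K_s\text{ for }s\in\Sigma\},
\]
and the centre line of $R$ is $v_R(x_1)=\int_0^{x_1}R(t)e_1\dd t$. For $A\in\M_{skew}$,
$g\in\R^3$ and $\alpha\in W^{1,2}(S,\R^3)$ set
\[
G(A,g,\alpha)=(A\bar x+g\,|\,\partial_2\alpha\,|\,\partial_3\alpha)+\overline A,\qquad
Q_2(x_1,A)=\inf_{g,\alpha}\int_SQ_3\big(G(A,g,\alpha)\big)\dd x_2\dd x_3 .
\]
We keep the symbol $G$ when $A,g,\alpha$ also depend on $x_1$. With the resultant load
$\mathbf f=\int_{\Gamma\cap\{x_1=L\}}f\dd\mathcal H^2$, the limit energy is
\[
E_0(R)=\int_0^L\Big(\tfrac12Q_2(x_1,R^TR')-\langle\mathbf f,Re_1\rangle\Big)\dd x_1
\qquad\text{for }R\in\Az,
\]
and $E_0=+\infty$ on the rest of $L^2(\Omega,\M)$.

If $v_h\in\Ah$ and $\nabla_hv_h\to R\in\Az$ in $L^2$, then
$\nabla v_h\to(Re_1|0|0)=\nabla v_R$. As $[v_h-v_R](0)=0$, Poincar\'e's inequality, the
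continuity of the trace and \eqref{data} yield
\begin{equation}\label{load}
v_h\to v_R\ \text{ in }W^{1,2}(\Omega),\qquad
\frac1{h^2}\int_\Gamma\langle f_h,v_h\rangle\dd\mathcal H^2\to
\int_0^L\langle\mathbf f,Re_1\rangle\dd x_1 .
\end{equation}

\section{Compactness and $\Gamma$-convergence}

\subsection{Sequences of bounded energy}
The following proposition produces the limit frame, its boundary values and the limit
strain at the same time.

\begin{proposition}\label{compact}
Let $v_h\in\Ah$ and $E_h(v_h)\le Ch^2$. Then $\nabla_hv_h=R_h+hF_h$, where
$R_h\colon(0,L)\to SO(3)$ is piecewise constant and, along a subsequence,
\[
R_h\to R\ \text{ a.e.},\qquad
F_h\rightharpoonup F=(R'\bar x+p\,|\,\partial_2w\,|\,\partial_3w)\ \text{ in }L^2(\Omega)
\]
for some $R\in\Az$, $p\in L^2((0,L),\R^3)$ and $w\in L^2((0,L),W^{1,2}(S,\R^3))$. In
particular $\nabla_hv_h\to R$ in $L^2(\Omega)$ along this subsequence.
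\end{proposition}

\begin{proof}
Let $D_h=\|\dist(\nabla_hv_h,SO(3))\|_{L^2}$. The identity
$X-M=\big(XA_h-M-M(A_h-I)\big)A_h^{-1}$ shows that
$\dist(X,SO(3))\le C\dist(XA_h,SO(3))+Ch$ for every matrix $X$. By the energy bound,
\eqref{data} and \eqref{poincare},
\[
D_h^2\le C\int_\Omega W(\nabla_hv_hA_h)\dd x+Ch^2
\le Ch^2\big(1+\|v_h\|_{L^2(\Gamma)}\big)\le Ch^2(1+D_h),
\]
whence $D_h\le Ch$. Cover $(0,L)$ by subintervals $J$ of length $h$, with no point in more
than two of them. Each $J\times hS$ is a translated dilate of $(0,1)\times S$. Apply
Theorem~\ref{rigidity} there to $v_h(x_1,x_2/h,x_3/h)$, and let $R_h(x_1)$ be the rotation
of the first interval containing $x_1$. Summing over the intervals, we find that
$F_h=(\nabla_hv_h-R_h)/h$ is bounded in $L^2(\Omega)$.

Now define
\[
z_h=\frac{v_h-[v_h]}{h},\qquad w_h=\frac{z_h-R_h\bar x}{h}.
\]
Since $R_h$ is constant on each cross section, we have, for $k=2,3$,
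\begin{equation}\label{key}
\partial_1z_h=(F_h-[F_h])e_1,\qquad \partial_kz_h=(R_h+hF_h)e_k,\qquad
\partial_kw_h=F_he_k .
\end{equation}
Moreover $[z_h]=[w_h]=0$. By Poincar\'e's inequality on $S$, therefore, $z_h$ is bounded in
$W^{1,2}(\Omega)$ and $w_h$ is bounded in $L^2((0,L),W^{1,2}(S))$. Along a subsequence
$F_h,z_h,w_h$ converge weakly in their respective spaces, say to $F,z,w$. Rellich's theorem
gives
\[
R_h\bar x=z_h-hw_h\to z\qquad\text{strongly in }L^2(\Omega).
\]
Multiplying by $x_k$ and integrating over $S$, we obtain
\[
R_he_k\to d_k:=\frac{[x_kz]}{[x_k^2]}\quad\text{in }L^2(0,L),\qquad k=2,3,
\]
and we may assume convergence a.e. Here $d_k\in W^{1,2}(0,L)$ because
$z\in W^{1,2}(\Omega)$. The first column of a rotation is the cross product of the other
two. Thus $R_h$ converges a.e.\ to $R=(d_2\times d_3|d_2|d_3)\in W^{1,2}((0,L),SO(3))$, and
$z=R\bar x$.

In the limit \eqref{key} gives $Fe_1=R'\bar x+[F]e_1$ and $Fe_k=\partial_kw$. This is the
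asserted form of $F$, with $p=[F]e_1$. Finally, for $s\in\Sigma$ the traces $z_h(s,\cdot)$
lie in the compact subset $\{M\bar x:M\in K_s\}$ of $L^2(S)$. So does their weak limit
$z(s,\cdot)=R(s)\bar x$. Since two columns determine a rotation, $R(s)\in K_s$.
\end{proof}

\subsection{The limit energy}
We need two properties of $Q_2$. To state them, write $q_2(x_1,\omega_A)=Q_2(x_1,A)$.

\begin{proposition}\label{density}
\textup{(i)} There are a symmetric positive definite matrix $\mathbf C$ and bounded
measurable functions $\ell,r$ such that
\[
q_2(x_1,y)=\tfrac12\langle\mathbf Cy,y\rangle+\langle\ell(x_1),y\rangle+r(x_1).
\]
\textup{(ii)} For $A\in L^2((0,L),\M_{skew})$,
\[
\int_0^LQ_2(x_1,A)\dd x_1=\inf_{g,\alpha}\int_\Omega Q_3\big(G(A,g,\alpha)\big)\dd x ,
\]
where the infimum is over all $g\in C^\infty([0,L],\R^3)$ and all
$\alpha\in C^\infty(\overline\Omega,\R^3)$ that vanish for $x_1\in\{0,L\}$.
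\end{proposition}

\begin{proof}
Give $H=L^2(S,\M_{sym})$ the equivalent Hilbert norm $\|X\|_H^2=\int_SQ_3(X)$. Let $N$ be
the closure in $H$ of the subspace
\[
N_0=\{\sym(g|\partial_2\alpha|\partial_3\alpha):\ g\in\R^3,\
\alpha\in C^\infty(\overline S,\R^3)\},
\]
and let $P$ be the orthogonal projection onto $N^\perp$. As $C^\infty(\overline S)$ is
dense in $W^{1,2}(S)$,
\begin{equation}\label{projection}
Q_2(x_1,A)=\dist_H^2(\xi,N)=\|P\xi\|_H^2,\qquad
\xi=\sym(A\bar x|0|0)+\sym\overline A(x_1,\cdot).
\end{equation}
Since $\sym\overline A\in L^\infty((0,L),H)$, expanding the square gives the formula in (i),
with $\frac12\langle\mathbf C\omega_A,\omega_A\rangle=\|P\sym(A\bar x|0|0)\|_H^2$. To see
that $\mathbf C$ is definite, note that the distributional identities
\[
\partial_2X_{11}=\partial_3X_{11}=\partial_3X_{12}-\partial_2X_{13}=0
\]
hold for $X\in N_0$, and hence for $X\in N$. For $X=\sym(A\bar x|0|0)$ the three
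expressions equal $A_{12}$, $A_{13}$ and $A_{23}$. So $PX=0$ forces $A=0$.

For (ii), the inequality $\le$ follows from the definition of $Q_2$. Conversely, take
$A=A(x_1)$ in \eqref{projection}. Then $P\xi-\xi$ belongs to $L^2((0,L),N)$, so it is a limit
in that space of finite sums $\sum_i\theta_i(x_1)X_i$ with $\theta_i\in C_c^\infty(0,L)$ and
$X_i\in N_0$. Each such sum equals $\sym(g|\partial_2\alpha|\partial_3\alpha)$ for an
admissible pair $(g,\alpha)$. Along these pairs $\sym G(A,g,\alpha)\to P\xi$ in
$L^2((0,L),H)$, which proves (ii).
\end{proof}

Together with \eqref{load}, the next result gives
\cite[Theorem~3.6 and Corollary~3.12]{CRS}.

\begin{theorem}\label{gamma}
\textup{(i)} If $v_h\in\Ah$ and $\nabla_hv_h\to R$ in $L^2(\Omega)$, then
$E_0(R)\le\liminf_h h^{-2}E_h(v_h)$.

\textup{(ii)} For every $R\in\Az$ there are $v_h\in\Ah$ with $\nabla_hv_h\to R$ in
$L^2(\Omega)$ and $h^{-2}E_h(v_h)\to E_0(R)$.
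\end{theorem}

\begin{proof}
\textbf{Lower bound.} We may assume that the lower limit is a limit and is less than
$+\infty$. Pass to the subsequence of Proposition~\ref{compact}. Then $R\in\Az$, and the
load term converges by \eqref{load}. Frame indifference gives
$W(\nabla_hv_hA_h)=W(I+hG_h)$, where
\[
G_h=R_h^TF_hA_h+\frac{A_h-I}{h}\ \rightharpoonup\ R^TF+\overline A=G(R^TR',R^Tp,R^Tw)
\qquad\text{in }L^2(\Omega).
\]
Let $\chi_h$ be the indicator function of $\{|G_h|\le h^{-1/2}\}$. By Chebyshev's inequality
$\chi_h\to1$ in measure, so $\chi_hG_h$ has the same weak limit as $G_h$. From $W\ge0$ and
\eqref{taylor},
\[
\frac1{h^2}\int_\Omega W(I+hG_h)\dd x\ge
\frac12\int_\Omega Q_3(\chi_hG_h)\dd x-o(1)\|G_h\|_{L^2}^2 .
\]
Since $Q_3$ is convex, the lower limit of the right-hand side is at least
\[
\frac12\int_\Omega Q_3\big(G(R^TR',R^Tp,R^Tw)\big)\dd x\ge
\frac12\int_0^LQ_2(x_1,R^TR')\dd x_1 .
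\]

\textbf{Upper bound.} Lipschitz frames are $W^{1,2}$-dense in $\Az$. Indeed, the piecewise
affine interpolants of $R$ have the end values of $R$ and converge to it in $W^{1,2}$, hence
uniformly. The same is true of their Gram--Schmidt orthonormalizations, since that map is
smooth near $SO(3)$ and is the identity on $SO(3)$. Also, $E_0$ is $W^{1,2}$-continuous on
$\Az$ by Proposition~\ref{density}(i). By a diagonal argument it is therefore enough to treat
a Lipschitz $R$, and to reach the value $E_0(R)$ up to an arbitrarily small error.

Put $A=R^TR'$, take $g,\alpha$ as in Proposition~\ref{density}(ii), and set
\[
v_h=\int_0^{x_1}R(e_1+hg)\dd t+hR(\bar x+h\alpha).
\]
Then $v_h\in\Ah$, because $\alpha$ vanishes at both ends, and
\[
R^T\nabla_hv_h=I+h(A\bar x+g\,|\,\partial_2\alpha\,|\,\partial_3\alpha)
+h^2(A\alpha+\partial_1\alpha\,|\,0\,|\,0).
\]
Hence $\nabla_hv_h\to R$, while $(R^T\nabla_hv_hA_h-I)/h$ is uniformly bounded and tends
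a.e.\ to $G(A,g,\alpha)$. By frame indifference, \eqref{taylor} and dominated convergence,
\[
\frac1{h^2}\int_\Omega W(\nabla_hv_hA_h)\dd x\to
\frac12\int_\Omega Q_3\big(G(A,g,\alpha)\big)\dd x .
\]
Proposition~\ref{density}(ii) and \eqref{load} complete the proof.
\end{proof}

\section{Approximation of strict local minimizers}

Throughout this section we fix $R\in\Az$, on which constants may depend, and write
\[
A=R^TR',\qquad m=\nabla_yq_2(\cdot,\omega_A)=\mathbf C\omega_A+\ell\in L^2((0,L),\R^3).
\]
Let $\tilde R\in\Az$ and $u=\omega_{\tilde R^T\tilde R'}-\omega_A$.
Proposition~\ref{density}(i) gives the exact identity
\begin{equation}\label{difference}
E_0(\tilde R)-E_0(R)=\int_0^L\Big(\tfrac14\langle\mathbf Cu,u\rangle
+\tfrac12\langle m,u\rangle-\langle\mathbf f,(\tilde R-R)e_1\rangle\Big)\dd x_1 .
\end{equation}
We use it first to compare two topologies, and later to expand $E_0$.

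\begin{proposition}\label{weakstrong}
If $R$ is a strict local minimizer of $E_0$ in $\Az$ for the $W^{1,2}$-topology, then it is
one for the $L^2$-topology.
\end{proposition}

\begin{proof}
Otherwise there are $R_n\in\Az\setminus\{R\}$ with $R_n\to R$ in $L^2$ and
$E_0(R_n)\le E_0(R)$. By \eqref{difference} the corresponding $u_n$ are bounded in $L^2$.
Since $|R_n'|=|R_n^TR_n'|$, it follows that $R_n\to R$ weakly in $W^{1,2}$ and uniformly, and
so $u_n\rightharpoonup0$. Now \eqref{difference} gives
$\int_0^L\langle\mathbf Cu_n,u_n\rangle\dd x_1\to0$. Hence $R_n'=R_n(R_n^TR_n')\to RA=R'$ in
$L^2$, which contradicts strict minimality in $W^{1,2}$.
\end{proof}

As in \cite{CRS}, we call $v\in\Ah$ a local minimizer of $E_h$ if $E_h(v)\le E_h(\tilde v)$
for all $\tilde v\in\Ah$ with $\|\nabla_h\tilde v-\nabla_hv\|_{L^2}$ small enough. The
following statement is \cite[Theorem~4.2]{CRS}.

\begin{theorem}\label{approx}
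Let each $E_h$ be sequentially weakly lower semicontinuous on $W^{1,2}(\Omega,\R^3)$, and let
$R$ be a strict local minimizer of $E_0$ in $\Az$ for the $W^{1,2}$-topology. Then, for small
$h$, there are local minimizers $v_h$ of $E_h$ in $\Ah$ such that $\nabla_hv_h\to R$ in
$L^2(\Omega)$ and $v_h\to v_R$ in $W^{1,2}(\Omega)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{weakstrong} there is $\delta>0$ such that $E_0(\tilde R)>E_0(R)$ whenever
$0<\|\tilde R-R\|_{L^2}\le\delta$. Consider
\[
U_h=\{v\in\Ah:\ \|\nabla_hv-R\|_{L^2}\le\delta\}.
\]
This set is bounded in $W^{1,2}$ by \eqref{poincare}. It is weakly closed, since traces are
weakly continuous and each $K_s$ is compact. For small $h$ it contains the recovery sequence
of Theorem~\ref{gamma}(ii). So $E_h$ has a minimizer $v_h$ on $U_h$, and
$\limsup_h h^{-2}E_h(v_h)\le E_0(R)$.

By Proposition~\ref{compact} the sequence $\nabla_hv_h$ is precompact in $L^2$. Any limit
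point $\tilde R$ satisfies $\|\tilde R-R\|_{L^2}\le\delta$ and, by Theorem~\ref{gamma}(i),
$E_0(\tilde R)\le E_0(R)$. Thus $\tilde R=R$, and $\nabla_hv_h\to R$. For small $h$ the set
$U_h$ therefore contains every $v\in\Ah$ with $\|\nabla_hv-\nabla_hv_h\|_{L^2}\le\delta/2$,
so $v_h$ is a local minimizer. Finally $v_h\to v_R$ by \eqref{load}.
\end{proof}

We turn to the second order criterion. Let $\mathcal T$ be the space of all
$B\in W^{1,2}((0,L),\M_{skew})$ with $B(s)=0$ at each clamped end and $B(s)e_1=0$ at each
weakly clamped end. For $B\in\mathcal T$ we have $e^BR\in\Az$, and we set
\begin{align*}
DE_0(R)[BR]&=\frac12\int_0^L\Big(\langle m,R^T\omega_{B'}\rangle
-2\langle\mathbf f,BRe_1\rangle\Big)\dd x_1,\\
D^2E_0(R)[BR,BR]&=\frac12\int_0^L\Big(\langle\mathbf CR^T\omega_{B'},R^T\omega_{B'}\rangle
-\langle Rm,B\omega_{B'}\rangle-2\langle\mathbf f,B^2Re_1\rangle\Big)\dd x_1 .
\end{align*}
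These are the expressions for the first and second variation in
\cite[Proposition~4.3]{CRS}. The next proposition derives them together with an error bound.

\begin{proposition}\label{expansion}
For all $B\in\mathcal T$ with $\|B\|_{W^{1,2}}\le1$,
\[
\Big|E_0(e^BR)-E_0(R)-DE_0(R)[BR]-\tfrac12D^2E_0(R)[BR,BR]\Big|\le C\|B\|_{W^{1,2}}^3 .
\]
\end{proposition}

\begin{proof}
Recall that $\|B\|_\infty\le C\|B\|_{W^{1,2}}\le C$. The exponential series gives, a.e.\ in
$(0,L)$,
\[
e^B=I+B+\tfrac12B^2+O(|B|^3),\qquad
e^{-B}(e^B)'=B'-\tfrac12(BB'-B'B)+O(|B|^2|B'|).
\]
For $\tilde R=e^BR$ we have $\tilde R^T\tilde R'-A=R^Te^{-B}(e^B)'R$. By \eqref{axial},
\[
u=R^T\big(\omega_{B'}-\tfrac12B\omega_{B'}\big)+O(|B|^2|B'|).
\]
Insert these expansions in \eqref{difference}. The terms of degree one in $(B,B')$ give
$DE_0(R)[BR]$, and those of degree two give $\frac12D^2E_0(R)[BR,BR]$. The rest is at most
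\[
C\int_0^L\big(|B||B'|^2+|m||B|^2|B'|+|B|^3\big)\dd x_1\le C\|B\|_{W^{1,2}}^3
\]
in absolute value, since $m\in L^2$.
\end{proof}

We arrive at the main result, \cite[Theorem~4.7]{CRS}.

\begin{theorem}\label{main}
Let $R\in\Az$ and $c>0$ satisfy
\[
DE_0(R)[BR]=0,\qquad D^2E_0(R)[BR,BR]\ge c\|BR\|_{W^{1,2}}^2
\qquad\text{for all }B\in\mathcal T .
\]
Then $R$ is a strict local minimizer of $E_0$ in $\Az$ for the $L^2$-topology. If each $E_h$
is sequentially weakly lower semicontinuous on $W^{1,2}(\Omega,\R^3)$, then for small $h$
there are local minimizers $v_h$ of $E_h$ in $\Ah$ with $v_h\to v_R$ strongly in
$W^{1,2}(\Omega,\R^3)$ and $\nabla_hv_h\to R$ strongly in $L^2(\Omega,\M)$.
\end{theorem}

\begin{proof}
Let $\tilde R\in\Az\setminus\{R\}$ be close to $R$ in $W^{1,2}$. Since $W^{1,2}((0,L),\M)$ is
a Banach algebra, the series
\[
B=\log(\tilde RR^T)=-\sum_{j\ge1}\frac1j\,(I-\tilde RR^T)^j
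\]
converges in it, with $e^BR=\tilde R$ and $0<\|B\|_{W^{1,2}}\le C\|\tilde R-R\|_{W^{1,2}}$.
Each $B(x_1)$ is the logarithm of a rotation near $I$, and so is skew-symmetric. The matrix
$I-\tilde RR^T$ vanishes at a clamped end and annihilates $e_1$ at a weakly clamped end.
The series shows that $B$ does the same, so $B\in\mathcal T$. Moreover
$\|B\|_{W^{1,2}}=\|(BR)R^T\|_{W^{1,2}}\le C\|BR\|_{W^{1,2}}$. By the hypotheses and
Proposition~\ref{expansion},
\[
E_0(\tilde R)-E_0(R)\ge\frac1C\|B\|_{W^{1,2}}^2-C\|B\|_{W^{1,2}}^3>0
\]
once $\|\tilde R-R\|_{W^{1,2}}$ is small enough. Thus $R$ is a strict local minimizer for the
$W^{1,2}$-topology. Proposition~\ref{weakstrong} and Theorem~\ref{approx} now give the two
assertions.
\end{proof}

\end{document}
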